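# Optimal Resultant Constructions of Rigidity Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malić and Streinu proved that every 2D rigidity circuit on $n$ vertices can be built from $K_4$ graphs by combinatorial resultants. Their construction is a tree with up to $2^{n-4}$ leaves, and they left its complexity open. We show that the tree can be chosen to contain only polynomially many distinct circuits. If an operation need not add a vertex, $(n-4)^2$ operations suffice. Conversely, some circuits require $\Omega(n^2)$ operations, and all their trees have $2^{\Omega(n)}$ nodes. It follows that every circuit polynomial in the Cayley–Menger ideal can be computed with quadratically many resultants. We also prove that the largest circuit polynomials have $2^{\Theta(n^2)}$ terms.

## 1. Introduction.

This paper addresses a question left open by Malić and Streinu [1].

**Main Problem.** *How many resultants are needed to obtain a rigidity circuit, and its circuit polynomial, from $K_4$ graphs?*

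**Constructions.** The *combinatorial resultant* of distinct circuits $A,B$ on a common edge $e$ is $\operatorname{CRes}(A,B,e)=(A\cup B)-e$.

A *construction* of a circuit $C$ is a finite acyclic digraph labeled by circuits, with a single root labeled $C$. Its leaves are $K_4$ graphs, and every other node is a combinatorial resultant of its two children. These other nodes are its *operations*.

A *CCR tree* [1, 2] is a construction that is a tree and in which each child has fewer vertices than its parent. A circuit that occurs repeatedly need only be computed once. Circuits are counted as labeled graphs.

**What was known.** Theorem 1 of [1] provides a CCR tree for every circuit, hence a construction with fewer than $2^{n-4}$ operations. Theorem 2 of [1] turns this tree into an elimination procedure for the circuit polynomial. Later work [2] enumerates CCR trees, memoizing repeated circuits. We know of no earlier subexponential upper bound or superlinear lower bound.

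**Overview of results.** The first result strengthens Theorem 1 of [1] without changing its definitions.

**Theorem 1.** *Every rigidity circuit on $n$ vertices has a CCR tree in which only $n^{O(1)}$ distinct circuits occur.*

Our exponent is very large. If a child may have as many vertices as its parent, we obtain the optimal order.

**Theorem 2.** *Every rigidity circuit on $n$ vertices has a construction with at most $(n-4)^2$ operations. It can be found in polynomial time.*

**Theorem 3.** *For almost every 4-regular graph on $n$ vertices, deleting two disjoint edges gives a circuit with the following properties. Every construction of it has $\Omega(n^2)$ operations, and every construction that is a tree has $2^{\Omega(n)}$ nodes. Both bounds persist if all circuits on at most $n/6$ vertices are allowed as leaves.*

In the worst case, therefore, the smallest construction has size $\Theta(n^2)$ and the smallest CCR tree has size $2^{\Theta(n)}$. The algebraic counterpart also answers, in the worst case, the question in [1] on the number of terms.

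**Theorem 4.** *The circuit polynomial of a circuit on $n$ vertices can be computed from $K_4$ polynomials by at most $(n-4)^2$ resultants, each followed by a factorization and a substitution test. It has at most $2^{4n^2}$ terms. The polynomial of the wheel on $n$ vertices has at least $2^{n^2/8-O(n\log n)}$ terms.*

**Related work.** The construction in [1] rests on a theorem of Berg and Jordán [3], which we do not need. Our Move I extends the decomposition step of [1].

Several tools come from elsewhere:

- Theorem 2 uses basis pivoting, as in the simplex method.
- Lemma 7 uses the fact that a closed set of a convex geometry is determined by its extreme points [4].
- Lemma 8 adapts Lovász's proof of Edmonds' branching theorem [5].
- Theorem 3 is inspired by resolution lower bounds from expansion [6].
- The bound for wheels uses the rank method of communication complexity. Polynomials closely related to those of wheels are studied in [7].

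**Overview of the paper.** Section 2 collects preliminaries. Sections 3 and 4 prove Theorems 2 and 1. Section 5 proves the lower bounds, and Section 6 treats circuit polynomials.

## 2. Preliminaries: rigidity circuits.

We identify graphs with edge sets. A graph is *independent* if any $s\ge2$ vertices span at most $2s-3$ edges. It is *Laman* if equality also holds for its whole vertex set; in particular, a single edge is Laman. The independent graphs form the rigidity matroid, with rank function $r$. We use the following standard facts; see [8] for the first three.

**(F1)** Circuits have minimum degree 3. Deleting an edge, or a vertex of degree 3, from a circuit leaves a Laman graph. In a Laman graph, $\sum_v(4-\deg v)=6$.

**(F2)** Laman subgraphs of an independent graph are induced. If two of them share at least two vertices, their union and intersection are Laman. The maximal ones are the *rigid components*. Adding an edge preserves independence exactly when its ends lie in no common rigid component.

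**(F3)** The maximal rigid subgraphs of any graph $H$ partition its edges, and their ranks sum to $r(H)$. At a generic placement, the *stresses* of $H$ (row dependencies of its rigidity matrix) form a space of dimension $|H|-r(H)$. A circuit $Z$ has a stress $\omega_Z$ with support $Z$, unique up to scale.

**(F4)** A graph has an orientation with out-degrees at most $g(v)$ exactly when every vertex set $X$ spans at most $\sum_{v\in X}g(v)$ edges [9].

**Lemma 5.** *Let $Z$ be a circuit and $e\notin Z$. If $A,B\subseteq Z+e$ are distinct circuits containing $e$, then $Z=\operatorname{CRes}(A,B,e)$.*

*Proof.* By circuit elimination, $(A\cup B)-e$ is a dependent subset of $Z$, so it equals $Z$. ∎

## 3. A quadratic construction.

For a Laman graph $L$ and a non-edge $f$ on its vertices, let $C(f,L)$ be the unique circuit in $L+f$. Let $C$ be a circuit on $n\geq5$ vertices, and let $h$ be a vertex of degree at least 4.

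> **Algorithm 1: reduction to wheels.**
>
> Set $L=C-f$, for an edge $f$ not at $h$, and $\mathcal Z=\{C\}$. While some vertex $j\ne h$ has $e=hj\notin L$:
>
> 1. Let $P=C(e,L)$. Choose an edge $g\ne e$ of $P$ at $j$, and put $L'=L-g+e$.
> 2. Replace every $C(f,L)\in\mathcal Z$ that contains $g$ by $C(f,L')$.
> 3. Add $P$ to $\mathcal Z$ and set $L=L'$.

**Proof of Theorem 2.** We maintain that each member of $\mathcal Z$ contains $h$ and equals $C(f,L)$ for some $f$ not at $h$. The new member $P=C(g,L')$ has this form, and so does each unchanged member.

Suppose $Z=C(f,L)$ contains $g$. Then $Z$ contains both ends of $e$, but not $e$. Since $Z-f$ is a Laman subgraph of $L$, we have $P\subseteq Z-f+e$.

The graph $Z-g+e$ contains a unique circuit $Z'$, and $e\in Z'$. Since $Z'\subseteq L'+f$, it equals $C(f,L')$. Thus the invariant is preserved, and $Z=\operatorname{CRes}(Z',P,e)$ by Lemma 5.

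There are at most $n-5$ rounds, and round $i$ uses at most $i$ operations. The total is at most $\binom{n-4}2$.

At the end, $h$ is adjacent in $L$ to every other vertex. The graph $L-h$ has $n-2$ edges. It has no cycle, because wheels are circuits, so it is a tree. Each $C(xy,L)$ is therefore a wheel whose rim is $xy$ together with the tree path from $x$ to $y$.

If this path has length two, the wheel is a $K_4$. Otherwise, let $y'$ precede $y$ on the path. Then $C(xy,L)$ is the combinatorial resultant, on $xy'$, of $C(xy',L)$ and the $K_4$ on $h,x,y',y$.

A tree on $n-1$ vertices has $n-2$ pairs at distance one and at least $n-3$ pairs at distance two. All the wheels together thus cost at most $\binom{n-3}2$ operations. Finally,
$$\binom{n-4}2+\binom{n-3}2=(n-4)^2.$$
Each circuit $C(f,L)$ can be found in polynomial time [10]. ∎

## 4. CCR trees with polynomially many distinct circuits.

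Fix a circuit $C$, and call an edge *new* if it is not in $C$. "Polynomially many" means $n^{O(1)}$, with an absolute exponent. Unspecified choices are made by fixed rules from the current data.

The plan is to delete vertices of degree 3 and reattach loose edges to two *hubs*. Lemma 7 confines the remaining vertex sets to a small family. Lemma 8 makes the remaining graph independent of the order of deletion. The last subsection handles children that lose a hub.

### 4.1. Positions and moves.

For a triple $T$ of vertices in a Laman graph $L$, let $L\langle T\rangle$ be the smallest Laman subgraph containing $T$. Joining an extra vertex $b$ to $T$ creates a unique circuit, namely $L\langle T\rangle+b$.

A *position* is a pair $(M,T)$ with $M=M\langle T\rangle$. It represents at most $n$ circuits $M+b$. Vertices outside $T$ have degree at least 3 in $M$. If $M$ is a triangle, the circuit is a $K_4$ and we stop. Otherwise there are two kinds of moves.

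**Move I.** Take $a\notin T$ of degree 3, and an edge $e$ on $V(M)-a$ such that $L=M-a+e$ is Laman. The successors are $(L\langle T\rangle,T)$ and $(L\langle N(a)\rangle,N(a))$. Both contain $e$, since otherwise one would represent a circuit properly contained in $M+b$.

**Move II.** Take $p,q\in T$ of degree 2, and a vertex $w\notin T$. The successors are the positions determined by $T-p+w$ in $M-p$ and by $T-q+w$ in $M-q$. The eliminated edge is $bw$.

By Lemma 5, each move expresses $M+b$ as a combinatorial resultant of two circuits with fewer vertices. By (F1), Move II is available whenever no vertex outside $T$ has degree 3.

We start at $(C-b,N(b))$, where $b$ has degree 3. It suffices to give a strategy that visits polynomially many positions when both successors of every move are followed.

**Lemma 6.** *Fix $k\geq1$ and a digraph $H$ with out-degrees at most 2. Consider positions $(M,T)$ and sets $A\subseteq V(M)$ such that the set $F$ of edges of $M$ meeting $A$ consists of at least $2|A|-k$ arcs of $H[A]$ and at most $k$ other edges. There are only $n^{O(k)}$ such pairs $(A,F)$.*

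*Proof.* Mark the vertices of $A$ that lie in $T$ or on one of the other edges. Let $B$ be the set of vertices of $A$ not reachable from a marked vertex along the given arcs.

Every edge of $M$ meeting $B$ is an arc with tail in $B$. Hence $M-B$ is Laman and contains $T$, so $B=\emptyset$.

At most $k$ arcs of $H$ with tail in $A$ are unused. The unused arcs, the marked vertices and the other edges determine $(A,F)$. ∎

By (F4), we may take $H$ to be an orientation of $C$. In particular, polynomially many positions have a bounded number of new edges.

### 4.2. A small family of deletion orders.

Let $D$ be an orientation of an independent graph with out-degrees at most 2. Give each vertex a first and a second *slot*, and put its out-arcs in different slots.

For $S\subseteq V(D)$, a slot is *free* if it holds no arc with head in $S$. Define
$$\delta(S)=\sum_{x\in S}\max\bigl(0,\,2-\deg^-_{D[S]}x\bigr).$$
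Summing in-degrees over $B\subseteq S$ gives
$$\#\{\text{slots of }B\text{ holding no arc of }D[B]\}\le\delta(S)+\#\{\text{arcs from }S\setminus B\text{ to }B\}.\tag{1}$$

**Lemma 7.** *For each $c\geq1$ there is a family $\mathcal S$ of $n^{O(c)}$ vertex sets, containing $V(D)$, such that every $S\in\mathcal S$ satisfies one of the following:*

- *$\delta(S)\le6c+2$, in which case we call $S$ terminal;*
- *more than $c$ vertices $a\in S$ have in-degree at most 1 in $D[S]$ and satisfy $S-a\in\mathcal S$.*

*Proof.* **First phase.** From each vertex of $S$, take the walk in $D$ along first slots and the walk along second slots. Call the arcs of these walks *live*, and let $\ell(x)$ count the live arcs entering $x\in S$.

Then $\ell(x)\ge\deg^-_{D[S]}x$, and $\ell$ can only decrease as $S$ shrinks. Charging a live arc to the last slot of $S$ used on its walk gives $\sum_{x\in S}\ell(x)\le2|S|$.

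Give $x$ weight $\max(0,2-\ell(x))$, and call it a *token* if its weight is positive. Call $S$ *feasible* if it arises from $V(D)$ by deleting tokens one at a time.

A feasible set is determined by its tokens. Indeed, suppose $S,S'$ have the same tokens and $S'\not\subseteq S$. The first vertex of $S'$ deleted on the way to $S$ is a token of $S'$, by monotonicity. It therefore belongs to $S$, a contradiction.

Deleting a token $a$ lowers the sum of $\ell$ over the other vertices by at most the weight of $a$. To see this, consider either walk from $a$. It can lose only its first arc into $S-a$. If $a$ has a live in-arc of the same kind, it loses none: either the walk of another vertex passes through $a$, or the walk is a cycle avoiding $S-a$.

List the tokens of $V(D)$ in a fixed order. Put a feasible set in $\mathcal S$ if it contains a final segment of this list, possibly empty, and its other vertices have total weight at most $2c+2$. There are $n^{O(c)}$ such sets.

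For such a set, shorten the segment until the weight outside it exceeds $2c$ or the segment is empty. In the first case there are more than $c$ tokens outside the segment, and deleting any one of them stays in $\mathcal S$. It remains to treat sets $S_1$ of total weight at most $2c$.

**Second phase.** For such $S_1$ we have $\sum\max(0,\ell(x)-2)\le2c$. Remove at most $2c$ arcs from $D[S_1]$ to make all in-degrees at most 2, and call their heads *bad*.

Add arcs to and from an extra vertex $\infty$ so that every vertex of $S_1$ has in-degree and out-degree 2. This digraph is balanced, and it is connected by sparsity. An Euler tour from $\infty$ gives a word in which each vertex of $S_1$ occurs twice.

Let $q=6c+2$. For each union $J$ of at most $q$ intervals of the word, add to $\mathcal S$ the set $S\subseteq S_1$ of vertices with both occurrences in $J$. These $n^{O(c)}$ sets include $S_1$.

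Call an occurrence of a vertex of $S$ *exposed* if the preceding letter is not in $S$. If fewer than $q$ occurrences are exposed, then $\delta(S)<q$.

Otherwise, trim the start of each maximal interval of $J$ until it begins with a vertex of $S$, discarding empty intervals. Each first occurrence is then exposed. Split at further exposed occurrences to obtain exactly $q$ intervals.

Their first letters include at least $q/2-2c>c$ vertices that are not bad. Each has in-degree at most 1 in $D[S]$. Deleting its occurrence at the start of an interval removes exactly that vertex from $S$. ∎

### 4.3. Sweeps.

Let $L$ be Laman. Fix a Laman subgraph $\Gamma$, the *ground*, and two vertices $u,v$ of $\Gamma$, the *hubs*. Put $A=V(L)\setminus V(\Gamma)$. By (F4), the edges outside $\Gamma$ can be oriented with out-degree 2 on $A$ and 0 on $\Gamma$. Fix any such orientation.

**Lemma 8.** *The arcs can be colored red and blue so that the following graph $L(A')$ is Laman for every $A'\subseteq A$. Delete $A\setminus A'$, and redirect each arc from $A'$ to a deleted vertex: to $u$ if it is red, and to $v$ if it is blue.*

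*Proof.* By sparsity, each nonempty $B\subseteq A$ sends arcs to at least two vertices outside $B$. We arrange that each such $B$ is left by a red arc not ending at $v$, and by a blue arc not ending at $u$.

Start with all arcs blue and $R=\emptyset$. Let $\beta(B)$ count the blue arcs leaving $B$ and not ending at $u$; initially $\beta\geq1$. While $R\ne A$, we make red an arc from $A\setminus R$ to $R\cup(V(\Gamma)-v)$ and add its tail to $R$, keeping $\beta\ge1$.

If no $B\not\subseteq R$ has $\beta(B)=1$, any such arc will do. Otherwise take a minimal such $B$. At least two blue arcs leave $B\setminus R$, so one ends in $B\cap R$ or at $u$. Choose it. If it were counted by a set $B'$ with $\beta(B')=1$, submodularity would give $\beta(B\cap B')=1$, contradicting minimality.

At the end, all red paths lead to $V(\Gamma)-v$, so both required properties hold. They survive redirection.

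Now count edges of $L(A')$, with multiplicity, on a vertex set whose part in $A'$ is $B\ne\emptyset$. If it has $s\geq2$ ground vertices, it spans at most $2|B|+2s-3$ edges. If its only ground vertex is a hub, it spans at most $2|B|-1$. Otherwise it spans only edges of $L$. Thus $L(A')$ is independent, and it has the Laman number of edges. ∎

A *sweep* uses the following additional data:

- a partition $A=X\cup Y$ with no arc from $X$ to $Y$;
- a digraph $D$ containing $X$ and all arcs of $L$ inside $X$;
- its family $\mathcal S$ from Lemma 7, where $c$ is at least 3 plus the number of arcs from $Y$ to $X$;
- a set $S\in\mathcal S$ containing $X$;
- a position $(M,T)$, where $M=L\langle T\rangle$ contains a hub.

> **Algorithm 2: sweep.** Repeat:
>
> 1. If $M$ has only one ground vertex, stop. The sweep *detaches*.
> 2. If $M$ has lost a hub, replace it by another ground vertex of $M$. Replace $L$ by $M$, restrict $\Gamma,X,Y$ to it, and recolor by Lemma 8.
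> 3. If $S$ is terminal, stop. The sweep *finishes*.
> 4. Choose $a$ from Lemma 7, outside $T$ and not the head of an arc from $Y$ to $X$. Replace $S$ by $S-a$. If $a\in X\cap V(M)$, make Move I at $a$ by redirecting its in-arc.

Throughout, $M$ is a Laman subgraph of $L((X\cap S)\cup Y)$. If it has at least two ground vertices, counting edges shows that its ground part is Laman and its other vertices keep both arcs.

In Step 4, a vertex $a\in X\cap V(M)$ has at most one in-arc and degree at least 3. It therefore has degree exactly 3, and Lemma 8 makes the move legal. Both successors contain the added edge, hence a hub.

Every added edge that is still present ends at a current hub and replaces the arc of a slot that is now free. Only hubs gain degree.

**Lemma 9.** *For bounded $c$, a sweep has polynomially many states.*

*Proof.* When a hub has just been lost, all redirected arcs of $M$ end at the surviving hub $h$. So $M$ lies in the digraph obtained from the initial $L$ by redirecting all arcs into $X\setminus S$ to $h$, with the ground oriented by (F4). There are polynomially many pairs $(S,h)$, and Lemma 6 gives polynomially many positions for each.

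Every other state is determined by the latest such state (or the initial one), the hubs, $S$ and $T$. ∎

A sweep is *fresh* if $Y=\emptyset$, $D$ is the digraph induced on $A$, $c=3$ and initially $S=A$. We choose its orientation as a function of $A$ and the edges meeting $A$ alone. By (1), when a fresh sweep finishes, at most 20 edges join the ground to the rest of $M$.

### 4.4. Proof of Theorem 1.

A *cover* of a position is a vertex set meeting all its new edges. A position is *low* if it has a cover of size at most 600 and at most $30000$ new edges. An *entry* is a position of one of two kinds:

1. It has a cover of size at most 600 and at most $30001$ new edges.
2. It is a position at which a fresh sweep detaches, where that sweep starts from a position whose set $A$ spans at most 420 new edges and sends at most 167 edges to the ground.

There are polynomially many entries. For the first kind, use Lemma 6. For the second, Lemma 6 gives polynomially many digraphs $D$. The detached position lies in some $D[S]$ with its free slots directed to one vertex, so Lemma 6 applies again. An entry of the second kind has a cover of size at most 421.

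The starting position is low. The strategy has three stages.

**Stage 0: low positions.** If no vertex outside $T$ has degree 3, use Move II. Otherwise let $a$ be such a vertex. Remove $a$ from the cover, and if necessary enlarge the cover to contain two vertices $u,v$ of $M-a$.

The pairs meeting $\{u,v\}$ form a Laman graph on $V(M)-a$. By matroid augmentation, one of them permits Move I. In either case the successors are entries.

**Stage 1: reducing the cover.** Start at an entry with a cover of size at most 600. Call a cover vertex *heavy* if its degree exceeds 50. While the position is not low and the cover has at least two vertices, perform the following round.

Choose a heavy cover vertex $u$ and another cover vertex $v$. Let $\Gamma$ be the smallest Laman subgraph containing both, and run a fresh sweep with these hubs. End the round as soon as a hub is lost. End it also if the sweep finishes with neither hub heavy.

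Otherwise one hub has degree greater than 30 in $\Gamma$. By minimality, all of $\Gamma$ is still present, and its other vertices have degree at least 3 in $\Gamma$. By (F1), more than 23 of them have degree 3. One of these, say $a$, lies outside $T$ and has no edge outside $\Gamma$.

Minimality also shows that $M-a+uv$ is Laman. Make this move, and run a fresh sweep with ground $uv$. End the round when a hub is lost or the sweep finishes. In the latter case both hubs have degree at most 21.

Each round decreases twice the size of the cover plus the number of heavy vertices. So there are boundedly many rounds, and Stage 1 has polynomially many states by Lemma 9. It ends at a low position, or at a position with a one-vertex cover $\{u\}$.

**Stage 2: one hub.** In the latter case, orient $M$ with out-degree 0 at $u$ and at most 2 elsewhere. Let $D=M-u$; all its arcs are edges of $C$. Take its family $\mathcal S$ with $c=23$, so terminal sets have $\delta\le140$. Both $D$ and $\mathcal S$ stay fixed during this stage.

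A *rest* consists of a position $(M,T)$, a set $S\in\mathcal S$, and a partition $V(M)=\{u\}\cup W\cup Y$ with $\emptyset\ne W\subseteq S$, subject to three conditions.

**(R1)** The graph $\Gamma=M[W+u]$ is Laman, and at most 20 edges join it to $Y$.

**(R2)** The edges of $\Gamma$ are *carried* by distinct slots of $W$, leaving one slot *empty*. A nonempty slot carries its own arc or the edge from its vertex to $u$. With at most one exception, a slot carrying something other than its own arc is free.

**(R3)** Each new edge not at $u$ can be charged to one end, its other end lying in $Y$, so that no vertex is charged more than 20 times. A charged vertex of $W$ has a free slot. A charged vertex of $Y$ is adjacent to $u$.

The stage begins at a rest with $Y=\emptyset$ and $S=V(D)$. By (R1) and (R3), at most $20+20^2=420$ new edges meet $Y$.

There are polynomially many rests. Apply Lemma 6 once to $Y$, using $C$. Apply it again to $W+u$, using $D[S]$ with the free slots and the exceptional slot directed to $u$.

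It remains to get from a rest to rests or entries through polynomially many states.

*Choosing a vertex.* If $S$ is terminal, then (1) shows that $M$ has at most $141+420$ new edges, so it is low. Otherwise choose $a$ from Lemma 7, avoiding $T$ and the neighbors of $Y$ in $\Gamma$. Replace $S$ by $S-a$. If $a\notin W$, we are still at a rest and repeat.

If $a\in W$, it has degree 3, with two nonempty slots and one in-arc. In $\Gamma-a$ there are two empty slots: the old one $\sigma$, and the slot $\tau$ that carried this in-arc. The slot $\tau$ is now free. Any edge that completes $\Gamma-a$ to a Laman graph also completes $M-a$, since its circuit in $\Gamma$ passes through $a$.

*Case 1: a free empty slot can be given an edge to $u$ that completes $\Gamma-a$.* Make this move. Both successors contain the added edge, so their parts in $W+u$ are Laman by (F2). They are rests.

*Case 2: otherwise.* Select $\sigma$ if it is free, and $\tau$ if not. Let $y$ own the selected slot and $z$ the other empty slot. By (F2), $y$ and $u$ lie in a rigid component $\Gamma'$ of $\Gamma-a$.

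Exactly one slot of $V(\Gamma')-u$ carries no edge of $\Gamma'$, and it is the selected slot. Hence no carried arc leaves $\Gamma'$, and $z\notin\Gamma'$. Moreover, $z$ shares a rigid component with at most one vertex of $\Gamma'$, since otherwise it would be rigidly attached to $\Gamma'$.

Call a ground *bare* if it has at most two new edges. We fill the empty slot of $z$ as follows.

- If $\Gamma'$ is not bare, at least two vertices of $\Gamma'-u$ have free slots. Choose one, $v$, that shares no rigid component with $z$, and add $zv$.
- If $\Gamma'$ is bare and some $v\in\Gamma'-u$ shares no rigid component with $z$, add $zv$.
- Otherwise $\Gamma'$ is the edge $uy$, and $z,y$ lie in a rigid component $R$ avoiding $u$. Add $zu$, replace $\Gamma'$ by $R+uy+uz$, and put $v=y$. This ground is bare. No arc leaves it, because the three slots of $R$ not carrying edges of $R$ are the two at $y$ and the one just filled.

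Make this move and record $S_0=S$. Then sweep with ground $\Gamma'$, hubs $u,v$, the data $D,\mathcal S,S$, and
$$X=(W-a)\setminus V(\Gamma').$$
The slots orient the edges carried by $X$, and (F4) orients those meeting $Y$.

While the ground is not bare it contains $u$, and by (R2) it has another vertex with a slot free for $S_0$. We always choose a replacement hub of this kind in that situation.

*If the sweep detaches,* let $h$ be the remaining hub, and let $X',Y'$ be the surviving parts of $X,Y$. If $X'=\emptyset$, the position is low.

Otherwise exactly one arc of $X'\cup Y'$ is missing. Since no arc goes from $X'$ to $Y'$, sparsity forces the missing arc to belong to $X'$. Thus $M[X'+h]$ is Laman, and $Y'$ keeps all its arcs.

This is a rest for $h,X',Y'$ and the current $S$. For (R2), the only possible exceptions are the old one, ending at $u$, and the edge $zv$. At most one survives. For (R3), keep the old charges. Free slots remain free, and a charged vertex in $Y'$ keeps its arc to $u$, which forces $h=u$.

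*If the sweep finishes,* let $\Gamma''$ be the surviving ground and put $B=S\setminus V(\Gamma'')$. At most three slots of $\Gamma''$ carry none of its edges, and at most two are exceptional. So at most five arcs of $D$ go from $S\setminus B$ to $B$.

By (1), at most $140+5+2$ edges join the surviving part of $X$ to the ground. The set $A$ outside the ground therefore sends at most 167 edges to it. It also spans at most 420 new edges.

Now run a fresh sweep on $A$, with the current hubs and the same replacement rule. If it detaches, we are at an entry of the second kind. If it finishes with a bare ground, there are at most $2+20+420$ new edges, and the position is low.

Otherwise we are at a rest with hub $u$, set $S_0$, the surviving ground, and the remaining vertices as the new $Y$. Conditions (R1) and (R2) are immediate. For (R3), keep the old charges and charge the remaining new edges not at $u$ to the current second hub, which has a slot free for $S_0$.

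A ground vertex is charged at most 20 times, by (R1), and no other vertex gains charges. Finally, a charged vertex that passed from $W$ into $X$ had a free slot before $a$ was deleted. By the selection in Case 2, this slot was neither the selected slot nor the slot filled at $z$. It therefore carries an edge to $u$, as (R3) requires.

*Conclusion.* Each rest leads to rests or entries through at most one initial move and two sweeps. By Lemma 9 this takes polynomially many states. Stage 1 produces polynomially many digraphs $D$, and each has polynomially many rests.

The strategy reaches a move after finitely many steps, and each move decreases the number of vertices. Choose one move for each visited position other than a triangle. Unfolding these moves gives the required CCR tree. ∎

## 5. Lower bounds.

### 5.1. The circuits.

Let $\partial X$ be the set of edges leaving $X$. Almost every 4-regular graph has two properties:

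- $|\partial X|\ge2|X|/5$ whenever $|X|\le n/2$ [11];
- no set of at most 20 vertices spans more edges than vertices [12].

Fix such a graph, with $n$ large. Then $|\partial X|\ge6$ for $2\le|X|\le n-2$, and $|\partial X|\ge\max(8,2|X|/5)$ for $4\le|X|\le n/2$.

A set $X$ spans $2|X|-|\partial X|/2$ edges. Deleting two disjoint edges therefore gives a circuit $C$.

Put $\varepsilon=1/40$ and $t=n/3-3$. For $4\le|X|\le n/2$ we have
$$|\partial X|/2-3\ge|\partial X|/8\ge|X|/20,$$
so $X$ spans at most $(1-\varepsilon)(2|X|-3)$ edges of $C$. Summing over maximal rigid subgraphs, every union of circuits $H$ with $r(H)\le3t$ satisfies
$$|H\cap C|\le(1-\varepsilon)\,r(H).\tag{2}$$

### 5.2. Counting stresses.

Call a circuit *small* if its rank is at most $t$, that is, if it has at most $n/6$ vertices. Otherwise call it *large*. Fix a construction of $C$ with small leaves, and write $f(Z)=|Z\setminus C|$. A child's vertices all belong to its parent, so parents of large nodes are large.

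A *fragment with top $Z$* is a set of operations containing $Z$, all reachable from $Z$ within the set. Its *exits* are the children of its nodes that lie outside it.

**Lemma 10.** *Suppose a fragment with top $Z$ has $q$ large exits. Let $H$ be the union of its small exits, and $G$ the union of all its nodes and exits. If $r(H)\le3t$, then*
$$\varepsilon\, r\bigl((G\setminus C)\cup H\bigr)\le q-1+f(Z).$$

*Proof.* The stress of a parent is the combination of its children's stresses that cancels the eliminated edge. So the stresses of all nodes and exits lie in the span of those of the exits. This span has dimension at most $q+|H|-r(H)$.

List the nodes and exits, starting with $Z$, so that each follows one of its parents. Each introduces at most one edge not seen before. Those that do, together with $Z$, have linearly independent stresses. Hence
$$q+|H|-r(H)\ge1+|G\setminus Z|\ge1+|G\setminus C|-f(Z).$$
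Substituting $|G\setminus C|=|G\setminus(C\cup H)|+|H|-|H\cap C|$ and using (2) gives
$$q-1+f(Z)\ge|G\setminus(C\cup H)|+\varepsilon r(H).$$
The claim follows by subadditivity of rank. ∎

A node *branches* if both its children are large. For a large node $Y$, let $d(Y)$ be the minimum of $f(Z)+\beta$ over all directed paths from any node $Z$ to $Y$. Here $\beta$ counts the branching nodes before $Y$ on the path. Then $d(Y)\le f(Y)$, and $d$ increases by at most one from parent to child.

**Lemma 11.** *If $d(Y)<\varepsilon t$, then $f(Y)\le d(Y)/\varepsilon$ and $Y$ has a large child.*

*Proof.* Take a minimizing path, and apply Lemma 10 to its successive initial segments before $Y$. Each has at most $\beta+1$ large exits. Adding a node raises $r(H)$ by at most $2t$. By induction the lemma applies at every step and gives
$$r\bigl((G\setminus C)\cup H\bigr)\le d(Y)/\varepsilon<t.$$

In particular $r(Y\setminus C)\le d(Y)/\varepsilon<r(Y)$; this is also clear for the trivial path. So $Y\setminus C$ is independent, which bounds $f(Y)$.

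If both children of $Y$ were small, adding $Y$ to the fragment would again give $r(H)<t$. This is impossible, because then $H\supseteq Y$. ∎

### 5.3. Proof of Theorem 3.

Suppose first that the construction is a tree. Since $f(C)=0$, Lemma 11 shows that every maximal path of large nodes from the root contains at least $\varepsilon t$ branching nodes. The tree thus has at least $2^{\varepsilon t}$ nodes.

For a general construction, fix an integer $1\le k\le\varepsilon^2t/2$. We show that at least $\varepsilon k$ large nodes have $d=k$. Summing over $k$ gives $\Omega(n^2)$ operations.

For a large $Y$ with $d(Y)<k$, take the fragment reachable from $Y$ through large nodes with $d<k$. All its large exits have $d=k$. Let $H_Y$ be the union of its small exits.

**Case 1: $r(H_C)\le t$.** By Lemma 11, the fragment at the root has a large exit $Y$. Since $f(Y)\geq k$, we have $r(Y\setminus C)\ge k-1$. Lemma 10 gives $q\ge1+\varepsilon(k-1)\ge\varepsilon k$.

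**Case 2: $r(H_C)>t$.** Choose a large $Y$ with $d(Y)<k$ and $r(H_Y)>t$ such that neither child has these properties. Each child contributes a set of rank at most $t$ to $H_Y$, so $r(H_Y)\le2t$. Lemmas 10 and 11 give
$$q\ge\varepsilon t-f(Y)\ge\varepsilon t-k/\varepsilon\ge\varepsilon t/2\ge\varepsilon k.\qquad∎$$

## 6. Circuit polynomials in the Cayley–Menger ideal.

The Cayley–Menger ideal $\mathrm{CM}_n$ consists of the rational polynomials in the variables $x_{ij}$ that vanish under $x_{ij}=\|p_i-p_j\|^2$, for points $p_i$ in the plane. For a circuit $Z$, the ideal $\mathrm{CM}_n\cap\mathbb Q[Z]$ is generated by an irreducible polynomial $p_Z$ with support $Z$ [1]. We prove the three assertions of Theorem 4 in turn.

**Elimination.** We apply the elimination step of [1] at each operation $Z=\operatorname{CRes}(A,B,e)$ from Theorem 2. The polynomials $p_A,p_B$ are irreducible and not proportional. So $\operatorname{Res}(p_A,p_B,x_e)$ is a nonzero element of $\mathrm{CM}_n\cap\mathbb Q[Z]$. Up to scale, $p_Z$ is its only irreducible factor that vanishes under the substitution above.

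**The upper bound on terms.** Place one vertex at the origin and another on an axis. The $2n-2$ squared edge lengths become quadratic polynomials in $2n-3$ variables. By Perron's theorem [13], any $N+1$ quadratics in $N$ variables satisfy a nonzero relation of degree at most $2^N$. Hence $\deg p_C\le2^{2n-3}$, and $p_C$ has at most $(2^{2n-3}+1)^{2n-2}\le2^{4n^2}$ terms.

**Wheels.** Let $W$ be the wheel with $m=n-1$ rim edges. Let $F(\theta)$ be $p_W$ evaluated with all spoke variables equal to 1 and rim variables $d_i=2-2\cos\theta_i$.

**Lemma 12.** *For real $\theta$, we have $F(\theta)=0$ exactly when some signed sum $\sum\pm\theta_i$ lies in $2\pi\mathbb Z$.*

*Proof.* Such a signed sum gives a placement of the rim on the unit circle, so $F(\theta)=0$.

Conversely, consider
$$Q=\prod_{s\in\{\pm1\}^m}\Bigl(1-\prod_i z_i^{s_i}\Bigr).$$
It is invariant under each $z_i\mapsto z_i^{-1}$, so it is a polynomial in the quantities $c_i=z_i+z_i^{-1}$. Substitute
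$$c_i=\frac{\rho_i^2+\rho_{i+1}^2-d_i}{\rho_i\rho_{i+1}},$$
where the $\rho_i$ are the spoke lengths, indexed cyclically.

Negating one $\rho_i$ corresponds to negating two of the $z$'s, which preserves $Q$. After multiplication by a monomial in the $\rho_i^2$, it is therefore a polynomial in the edge variables of $W$.

This polynomial vanishes on planar placements, because the signed angles around the center sum to a multiple of $2\pi$. So it is divisible by $p_W$. If $F(\theta)=0$, a factor of $Q$ must vanish at $z_i=e^{\sqrt{-1}\theta_i}$. ∎

Put $k=\lfloor n/4\rfloor$ and $j=n-2-2k$. Choose reals $\lambda_1,\dots,\lambda_k$ that, together with $1$ and $\pi$, are linearly independent over $\mathbb Q$. For $\alpha,\beta\in\{0,\dots,\lfloor2^j/k\rfloor\}^k$, use the $m$ angles
$$\lambda_l+2\alpha_l,\quad\lambda_l+2\beta_l\quad(1\le l\le k),\qquad1,2,4,\dots,2^{j-1},\ 2^j+1.$$

The signed sums of the last $j+1$ angles are exactly the nonzero even integers of absolute value at most $2^{j+1}$.

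A signed sum of all the angles lies in $2\pi\mathbb Z$ only if every $\lambda_l$ cancels and the remaining integer is zero. This is impossible when $\alpha=\beta$. When $\alpha\ne\beta$, the first $2k$ angles can contribute $2\|\alpha-\beta\|_1\in(0,2^{j+1}]$, which the others cancel.

By Lemma 12, the matrix of values of $F$ indexed by $(\alpha,\beta)$ is diagonal with nonzero diagonal entries. Each term of $p_W$ contributes a matrix of rank at most one. Thus $p_W$ has at least $(2^j/k)^k=2^{n^2/8-O(n\log n)}$ terms. This completes the proof of Theorem 4. ∎

## 7. Concluding Remarks.

The worst-case orders are now determined for the number of operations, the logarithm of the tree size, and the logarithm of the number of terms. The first of these counts resultants only; the individual polynomials remain large.

One gap remains. For CCR trees, the worst-case number of distinct circuits lies between $\Omega(n^2)$ and the large polynomial of Theorem 1. We have not proved that the quadratic bound can be attained when every operation must add a vertex.

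**Open Problem.** Does every rigidity circuit have a CCR tree with $O(n^2)$ distinct circuits?
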